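# Sharp thresholds for Type II non-uniqueness in the scaling-rotation geometry of symmetric positive-definite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the scaling-rotation geometry on ${\rm Sym}^+(p)$, Type II non-uniqueness occurs when one closest pair of eigen-decompositions gives rise to several minimal curves. Groisser, Jung and Schwartzman related this phenomenon to sign-change reducibility of involutions in $SO(p)$. They proved that every involution is reducible for $p\le4$ and that some are not for $p\ge11$. We settle the remaining dimensions: Type II non-uniqueness occurs if and only if $p\ge10$. More precisely, the largest number of minimal curves arising from one pair is one for $p\le9$, two for $10\le p\le19$, and infinite for $p\ge20$. We also show that an involution is reducible if and only if it can be reduced by changing just two signs, we disprove a conjecture of the same authors, and we locate the threshold for each multiplicity of the eigenvalue $-1$ to within one.

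## 1. Introduction

This paper concerns shortest interpolating curves in ${\rm Sym}^+(p)$, the space of $p\times p$ symmetric positive-definite matrices, $p\ge2$. The geometry we use was introduced by Jung, Schwartzman and Groisser [6]. It is built on the map

$$F:M(p)=SO(p)\times{\rm Diag}^+(p)\to{\rm Sym}^+(p),\qquad F(U,D)=UDU^T,$$

where $M(p)$ carries a product of bi-invariant metrics. The fiber $\mathcal E_X=F^{-1}(X)$ consists of the eigen-decompositions of $X$. A *minimal pair* is a pair of points of $\mathcal E_X\times\mathcal E_Y$ realizing the distance between the two fibers. The image under $F$ of a minimal geodesic joining such a pair is a *minimal smooth scaling-rotation (MSSR) curve* corresponding to that pair.

Groisser, Jung and Schwartzman [3] distinguish two sources of non-uniqueness for these curves. Distinct curves may come from distinct minimal pairs (Type I), or from a single minimal pair (Type II). For $p=3$, the curves are studied in detail in [4]. The analysis of Type II in [3] rests on the following question: can every involution in $SO(p)$ be moved closer to the identity by a diagonal sign matrix of determinant $1$? The answer is yes for $p\le4$ and no for $p\ge11$ [3, Proposition 3.18]. The dimensions $5\le p\le10$ are left open there, and we know of no later work on them. (Statement numbers for [3] refer to the arXiv version.)

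We prove that the answer is yes exactly when $p\le9$. We also find a second threshold, $p=20$, from which point one minimal pair can carry a continuum of MSSR curves (Theorem 3.1). Both thresholds are cases of Theorem 4.2, which treats each multiplicity $m$ of the eigenvalue $-1$ separately. Irreducible involutions of multiplicity $m$ first appear in dimension $5m$ when $m=2,4,6$, and in dimension $m\sec^2(\pi/\sqrt8)+O(1)$ in general.

The passage from involutions to curves needs an additional step. In [3, Section 3.1], the cut locus of the identity in $SO(p)$ is identified with the set of involutions. For $p\ge4$ it is larger: it contains every rotation having $-1$ as an eigenvalue (see Dolcetti and Pertici [1]). Lemma 3.3 shows that these further rotations do not lower any threshold.

Section 2 fixes notation. Sections 3 and 4 state the results and give the short proofs. In Section 5 we put the half-angle relation of [3] in the form of a trace identity and deduce that sign changes in two coordinates always suffice. The lower bounds on $p$ are proven in Section 6, and the examples are constructed in Section 7.

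The Grassmannian form of the problem (Corollary 4.3) is related to a conjecture of Goreinov, Tyrtyshnikov and Zamarashkin [2], which concerns only the largest principal angle between a subspace and the nearest coordinate subspace. For two-dimensional subspaces that conjecture was recently proven by Sengupta and Pautov [8]; see also [7, 10]. Their bound, $\arccos(1/\sqrt p)$, gives reducibility for $m=2$ directly only when $p\le5$. We do not use it, but our Lemma 6.2 shares with [8] the idea of working with the squares of the rows of an orthonormal basis matrix.

## 2. Notational preliminaries

We give $SO(p)$ the bi-invariant metric with $|A|^2=\frac12{\rm tr}(A^TA)$ on $\mathfrak{so}(p)$, and write $d$ for its distance function. Inversion is an isometry. The value $d(S,I)^2$ is the sum of the squares of the rotation angles of $S$, taken in $[0,\pi]$ [3, Section 4.1]. Equivalently,

$$d(S,I)^2=\tfrac12\,{\rm tr}\,\arccos^2\!\big(\tfrac12(S+S^T)\big).\tag{2.1}$$

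The squared distance in $M(p)$ from $(U,D)$ to $(V,\Lambda)$ is $k\,d(U,V)^2+\|\log(D^{-1}\Lambda)\|_F^2$. The constant $k>0$ is fixed, and no result depends on its value.

The *level* of $S\in SO(p)$ is the even integer $\dim\ker(S+I)$. The involutions of level $m\ge2$ are the matrices $R=I-2P$, where $P$ is an orthogonal projection of rank $m$. They satisfy $d(R,I)^2=m\pi^2/2$.

For $J\subset\{1,\dots,p\}$, let $P_J$ be the principal submatrix of $P$ indexed by $J$. Let $I_J$ be the $p\times p$ diagonal matrix with entries $-1$ on $J$ and $+1$ elsewhere. When $|J|$ is even, $I_J$ is a *sign change of level $|J|$*. It *reduces* $S$ if $d(SI_J,I)<d(S,I)$, or equivalently if $d(S,I_J)<d(S,I)$. We call $S$ *(sign-change) reducible* if some sign change reduces it, and *irreducible* otherwise.

For $0\le\lambda\le1$ put

$$g(\lambda)=\big(\arccos\sqrt\lambda\big)^2,\qquad f(\lambda)=g(\lambda)-\frac{\pi^2}8 .$$

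The function $f$ decreases strictly from $\pi^2/8$ to $-\pi^2/8$. Its zero is

$$\kappa=\cos^2(\pi/\sqrt8)=0.19715\ldots$$

We set $\tau=\kappa^{-1}-1$ and $\beta=\tau^2-1=(1-2\kappa)/\kappa^2$. We use the estimates

$$0.1971<\kappa<0.1972,\qquad 4<\tau<4.1,\qquad\beta>15.57.\tag{2.2}$$

## 3. Minimal pairs and Type II non-uniqueness

Our main result is the following.

**Theorem 3.1.**

(a) *For $p\le9$, exactly one MSSR curve corresponds to each minimal pair in $M(p)$.*

(b) *For $10\le p\le19$, at most two MSSR curves correspond to each minimal pair, and some minimal pair has two.*

(c) *For $p\ge20$, some minimal pair has a continuum of corresponding MSSR curves.*

*In particular, Type II non-uniqueness occurs if and only if $p\ge10$. The examples in (b) and (c) join matrices that each have $p$ distinct eigenvalues.*

We reduce this theorem to a statement about involutions. The first lemma is known; see [1, Theorem 3.3 and Remark 4.13].

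**Lemma 3.2.** *Let $S\in SO(p)$ have level $m$, and let $W=\ker(S+I)$. Let $A\in\mathfrak{so}(p)$ be zero on $W$ and equal to the principal logarithm of $S$ on $W^\perp$. The minimal geodesics from $I$ to $S$ are the curves $e^{tZ}$, $0\le t\le1$, with $Z=A+\pi K$, where $K$ is zero on $W^\perp$ and is any orthogonal complex structure on $W$. There is one such geodesic if $m=0$, there are two if $m=2$, and there is a continuum if $m\ge4$.*

**Proof:** If $e^Z=S$, the geodesic $e^{tZ}$ is minimal exactly when the spectrum of $Z$ lies in $i[-\pi,\pi]$. Such a $Z$ commutes with $S$, so it preserves $W$ and $W^\perp$. Its eigenvalues are $\pm i\pi$ on $W$ and lie in $i(-\pi,\pi)$ on $W^\perp$. This gives the stated form, and every $Z$ of that form is minimal. The possible $K$ form the space $O(m)/U(m/2)$. ∎

**Lemma 3.3.** *Let $S\in SO(p)$ have positive level, and let $R$ be the involution with the same $(-1)$-eigenspace. For every sign change $I_J$,*

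$$d(S,I_J)^2-d(S,I)^2\le d(R,I_J)^2-d(R,I)^2.$$

*Hence if $S$ is irreducible, so is $R$.*

**Proof:** With $A$ as in Lemma 3.2, we have $S=Re^A$, $S^{-1}=Re^{-A}$, and

$$d(S,I)^2=d(R,I)^2+|A|^2.$$

Choose $L\in\mathfrak{so}(p)$ with $e^L=RI_J$ and $|L|=d(R,I_J)$.

The derivative of $\exp$ at $Z\in\mathfrak{so}(p)$ in the direction $Z'$ is $\int_0^1e^{sZ}Z'e^{(1-s)Z}ds$, which has norm at most $|Z'|$. So $\exp:\mathfrak{so}(p)\to SO(p)$ is $1$-Lipschitz. Inversion fixes $I_J$, so for both choices of sign

$$d(S,I_J)=d(Re^{\pm A},I_J)=d(e^{\pm A},e^L)\le|L\mp A|.$$

Averaging the squares of these two inequalities gives $d(S,I_J)^2\le|L|^2+|A|^2$, and the lemma follows. ∎

**Proposition 3.4.** *For even $m\ge2$ the following are equivalent.*

(i) *There is a minimal pair $((U,D),(V,\Lambda))$ in $M(p)$ for which $V^{-1}U$ has level $m$.*

(ii) *There is an irreducible involution of level $m$ in $SO(p)$.*

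*When these hold, the pair can be chosen so that $D$ and $\Lambda$ each have distinct diagonal entries, and so that distinct minimal geodesics joining the pair project to distinct curves.*

**Proof:** Assume (i). Each point $(UI_J,D)$ lies in the fiber of $(U,D)$, so minimality makes $V^{-1}U$ irreducible. Lemma 3.3 now gives (ii).

For the converse we use widely separated eigenvalues, as in [3, Proposition 3.20]. Let $R$ be as in (ii), take $c>\sqrt k\,d(R,I)$, and put $D={\rm diag}(e^c,e^{2c},\dots,e^{pc})$. The fibers over $D$ and $RDR^T$ consist of the points

$$(Q,Q^TDQ)\quad\text{and}\quad(RQ',Q'^TDQ')$$

respectively, where $Q,Q'$ range over the signed permutation matrices in $SO(p)$.

If two such points have different diagonal parts, their distance is at least $c$. Otherwise $Q'Q^T$ is a sign change $I_J$, and their distance is $\sqrt k\,d(RI_J,I)\ge\sqrt k\,d(R,I)$. Hence $((I,D),(R,D))$ is a minimal pair.

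The minimal geodesic $(e^{tZ},D)$ projects to a curve with initial velocity $ZD-DZ$. The linear map $Z\mapsto ZD-DZ$ is injective on $\mathfrak{so}(p)$, and all the $Z$ in question have the same norm. So distinct minimal geodesics project to curves with distinct initial directions. ∎

**Proof of Theorem 3.1, assuming Theorem 4.2 below:** In logarithmic coordinates ${\rm Diag}^+(p)$ is Euclidean. The number of minimal geodesics joining $(U,D)$ to $(V,\Lambda)$ is therefore given by Lemma 3.2 with $S=V^{-1}U$.

By Theorem 4.2, irreducible involutions of level $2$ exist exactly when $p\ge10$, and those of level $4$ exactly when $p\ge20$. Those of level $m\ge6$ require $p>5m-2\ge28$. Now apply Proposition 3.4. ∎

## 4. Involutions, sign-change reducibility, and distance to coordinate planes

The results of this section are proven in Sections 5–7. The first reduces the test for reducibility to the $2\times2$ principal submatrices of a projection.

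**Theorem 4.1.** *An involution $R=I-2P$ in $SO(p)$ is reducible if and only if it is reduced by a sign change of level $2$. It is irreducible if and only if*

$${\rm tr}\,f(P_{\{i,j\}})\ge0\quad\text{for all }i\ne j.\tag{4.1}$$

**Theorem 4.2.** *For each even $m\ge2$ there is an integer $p_m$ such that $SO(p)$ contains an irreducible involution of level $m$ if and only if $p\ge p_m$. It satisfies*

$$\frac m\kappa-2<p_m\le\Big\lceil\frac m\kappa\Big\rceil.\tag{4.2}$$

*Moreover $p_2=10$, $p_4=20$ and $p_6=30$. In particular, every involution in $SO(p)$ is reducible if and only if $p\le9$.*

The last sentence answers [3, Question 4.5] in every dimension. By (4.2), an involution is reducible whenever $m\ge\kappa(p+2)$, and the coefficient $\kappa$ is optimal. The corresponding condition in [3, Proposition 4.6] is $m\ge p/2$. For $m\ge8$, (4.2) leaves three possible values of $p_m$, and we do not decide among them.

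We can also answer the Grassmannian question of [3] for every $p$. Let $d_{Gr}$ be the square root of the sum of the squared principal angles.

**Corollary 4.3.** *The following statement holds if and only if $p\le9$: for every even $m$ with $2\le m\le p$ and every $m$-plane $W\subset\mathbf R^p$, some coordinate $m$-plane $\mathbf R^J$ satisfies $d_{Gr}(W,\mathbf R^J)^2<m\pi^2/8$.*

Conjecture 4.7 of [3] asserts that a reducible involution of level $m$ is reduced by some sign change of level $m$. It is proven there for $m=2$, and that is the only level at which it holds.

**Proposition 4.4.** *For every even $m\ge4$ there is a reducible involution of level $m$ in $SO(16m-15)$ that is not reduced by any sign change of level greater than $2$.*

## 5. Proof of the reduction to two signs: Theorem 4.1

The next identity is a form of the half-angle relation of [3, Lemma 5.2 and Corollaries 5.3–5.4]. We include a short proof.

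**Lemma 5.1.** *For every involution $R=I-2P$ and every sign change $I_J$,*

$$d(RI_J,I)^2-d(R,I)^2=4\,{\rm tr}\,f(P_J).$$

**Proof:** Let $m$ be the rank of $P$, and let $J'$ be the complement of $J$. The symmetric part of $RI_J$ is block diagonal, with blocks $2P_J-I$ and $2(I-P_{J'})-I$. Since $\arccos^2(2\lambda-1)=4g(\lambda)$, equation (2.1) gives

$$d(RI_J,I)^2=2\,{\rm tr}\,g(P_J)+2\,{\rm tr}\,g(I-P_{J'}).$$

Write $P=NN^T$, where $N$ is $p\times m$ with orthonormal columns. Let $N_J$ consist of the rows indexed by $J$. The matrices $P_J=N_JN_J^T$ and $N_J^TN_J$ have the same nonzero eigenvalues, and likewise for $J'$. Also $N_J^TN_J+N_{J'}^TN_{J'}=I$. Using $g(1)=0$ and $g(0)=\pi^2/4$, we get

$$\begin{aligned}{\rm tr}\,g(I-P_{J'})&={\rm tr}\,g(I-N_{J'}^TN_{J'})={\rm tr}\,g(N_J^TN_J)\\&={\rm tr}\,g(P_J)+(m-|J|)\frac{\pi^2}4 .\end{aligned}$$

Hence $d(RI_J,I)^2=4\,{\rm tr}\,f(P_J)+m\pi^2/2$. ∎

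**Lemma 5.2.** *If $B$ is symmetric with spectrum in $[0,1]$, then*

$${\rm tr}\,g(B)=-\int_0^1\log\det\big(u^2I+(1-u^2)B\big)\,\frac{du}{1-u^2}.\tag{5.1}$$

*Consequently, for any partition $J=J_1\cup\dots\cup J_s$,*

$${\rm tr}\,f(P_J)\ge\sum_{a=1}^s{\rm tr}\,f(P_{J_a}).\tag{5.2}$$

**Proof:** It suffices to prove (5.1) for a scalar $B=\lambda=\cos^2\phi$. Both sides are continuous on $[0,1]$, the right side by monotone convergence, and both vanish at $\lambda=1$. For $0<\lambda<1$, the derivative of the right side is

$$-\int_0^1\frac{du}{\lambda+(1-\lambda)u^2}=-\frac{\phi}{\sin\phi\cos\phi}=g'(\lambda).$$

This proves (5.1).

Fischer's inequality [5, Section 7.8] states that the determinant of a partitioned positive-definite matrix is at most the product of the determinants of its diagonal blocks. Applying it inside (5.1) gives (5.2), which is a case of the classical pinching inequality. ∎

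**Proof of Theorem 4.1:** If $I_J$ reduces $R$, then ${\rm tr}\,f(P_J)<0$ by Lemma 5.1. Split $J$ into pairs. By (5.2), one of these pairs has ${\rm tr}\,f(P_{\{i,j\}})<0$. By Lemma 5.1 again, this inequality says exactly that $I_{\{i,j\}}$ reduces $R$. The converse is immediate. ∎

## 6. Proofs of the threshold results, part I: the lower bounds in Theorem 4.2

Let $P$ be a $p\times p$ orthogonal projection of even rank $m\ge2$. Put

$$r_i=P_{ii},\qquad T_{ij}=r_i+r_j,\qquad\Delta_{ij}=r_ir_j-P_{ij}^2.$$

For $i\ne j$, the last two quantities are the trace and determinant of $P_{\{i,j\}}$. We first replace the transcendental condition (4.1) by linear inequalities in these quantities.

**Lemma 6.1.** *Suppose $I-2P$ is irreducible, and let $i\ne j$. Then:*

(a) $\beta\Delta_{ij}\le1-T_{ij}$;

(b) *if $T_{ij}\le0.44$, then $\Delta_{ij}\le0.089-T_{ij}/8$.*

**Proof:** For $T,\Delta\ge0$ define

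$$H(T,\Delta)=-\frac{\pi^2}4-\int_0^1\log\big(u^4+u^2(1-u^2)T+(1-u^2)^2\Delta\big)\frac{du}{1-u^2}.$$

The integral converges. The argument of the logarithm is affine in $(T,\Delta)$ with positive coefficients. So $H$ is convex, and is strictly decreasing in each variable.

By (5.1), ${\rm tr}\,f(B)=H({\rm tr}\,B,\det B)$ for $2\times2$ matrices $B$. Thus $H$ vanishes at $(\cos^2\phi_1+\cos^2\phi_2,\ \cos^2\phi_1\cos^2\phi_2)$ whenever $\phi_1,\phi_2\ge0$ and $\phi_1^2+\phi_2^2=\pi^2/4$. The angle pairs $(\pi/\sqrt8,\pi/\sqrt8)$, $(0,\pi/2)$ and $(3\pi/10,2\pi/5)$ give the three zeros

$$(2\kappa,\kappa^2),\qquad(1,0),\qquad\Big(1-\frac{\sqrt5}4,\ \frac{5-2\sqrt5}{16}\Big).$$

Now write $(T,\Delta)=(T_{ij},\Delta_{ij})$, so that $H(T,\Delta)\ge0$ by (4.1). Let $(T_1,\Delta_1)$ be the second or third zero, and suppose $T\le T_1$. Let $\ell$ be a decreasing affine function with $\ell(2\kappa)\ge\kappa^2$ and $\ell(T_1)\ge\Delta_1$. We claim that $\Delta\le\ell(T)$.

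If $T\le2\kappa$, then $\Delta\le T^2/4\le\kappa^2\le\ell(T)$. If $2\kappa<T\le T_1$, convexity and monotonicity give $H(T,\ell(T))\le0\le H(T,\Delta)$. Strict monotonicity then gives the claim.

For (a), note that $T\le1$, since otherwise $H(T,\Delta)<H(1,0)=0$. Apply the claim with the zero $(1,0)$ and $\ell(T)=(1-T)/\beta$.

For (b), use the third zero, for which $0.44<T_1<0.441$ and $\Delta_1<0.033$. The function $\ell(T)=0.089-T/8$ satisfies $\ell(2\kappa)>0.039>\kappa^2$ and $\ell(T_1)>0.033$, so the claim applies. ∎

Summing (a) over all pairs will give (4.2), but it misses the exact thresholds by one. For those we need a weighted sum. The fourth-moment estimate in the next proof is a case of Sidel'nikov's inequality [9].

**Lemma 6.2.** *Let $a\ge0$ and $b\in\mathbf R$. If $\Delta_{ij}\le a-bT_{ij}$ for all $i\ne j$, then*

$$\frac{m+1}{m+2}\Big(\frac mp\Big)^2\le a-2b\,\frac mp.\tag{6.1}$$

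**Proof:** Write $P=NN^T$ as before. Write the $i$th row of $N$ as $\sqrt{r_i}\,u_i^T$, where $u_i\in\mathbf R^m$ is a unit vector, chosen arbitrarily if $r_i=0$. Then $\sum_ir_iu_iu_i^T=I$ and $\sum_ir_i=m$.

Put $s_{ij}=1-\langle u_i,u_j\rangle^2\ge0$, so that $\Delta_{ij}=r_ir_js_{ij}$ and $s_{ii}=0$. Multiply the hypothesis by $s_{ij}$ and sum over all $i,j$:

$$\sum_{i,j}r_ir_js_{ij}^2\le a\sum_{i,j}s_{ij}-b\sum_{i,j}(r_i+r_j)s_{ij}.\tag{6.2}$$

For each $j$ we have $\sum_ir_is_{ij}=m-1$, so the last sum equals $2p(m-1)$. The $m\times m$ matrix $\sum_iu_iu_i^T$ has trace $p$, so

$$\sum_{i,j}s_{ij}=p^2-\Big\|\sum_iu_iu_i^T\Big\|_F^2\le p^2\,\frac{m-1}m.$$

For the left side of (6.2), consider the tensors

$$\Theta=\sum_ir_iu_i^{\otimes4},\qquad E_{wxyz}=\delta_{wx}\delta_{yz}+\delta_{wy}\delta_{xz}+\delta_{wz}\delta_{xy}.$$

We have $\langle\Theta,E\rangle=3m$ and $\|E\|^2=3m(m+2)$. By Cauchy–Schwarz,

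$$\sum_{i,j}r_ir_j\langle u_i,u_j\rangle^4=\|\Theta\|^2\ge\frac{3m}{m+2}.$$

Since $\sum_{i,j}r_ir_j\langle u_i,u_j\rangle^2=m$, it follows that

$$\sum_{i,j}r_ir_js_{ij}^2\ge m^2-2m+\frac{3m}{m+2}=\frac{m(m^2-1)}{m+2}.$$

Substitute these three relations into (6.2) and divide by $p^2(m-1)/m$. ∎

**Proof of the lower bounds in Theorem 4.2:** Suppose $I-2P$ is irreducible. From $P^2=P$ and ${\rm tr}\,P=m$ we obtain

$$\sum_{j\ne i}\Delta_{ij}=(m-1)r_i,\qquad\sum_{j\ne i}T_{ij}=(p-2)r_i+m.$$

Summing Lemma 6.1(a) over $j\ne i$ therefore gives

$$\big(\beta(m-1)+p-2\big)\,r_i\le p-1-m.\tag{6.3}$$

Now sum over $i$ and put $n=p-m$. The result is $\beta m(m-1)\le(p-1)(p-2m)$, which rearranges to

$$n(n-1)\ge\tau^2m(m-1).\tag{6.4}$$

By (2.2), $\tau(5-\tau)m>3.6\,m>6$. If $n\le\tau m-2$, we would have

$$n(n-1)\le(\tau m-2)(\tau m-3)=\tau^2m^2-5\tau m+6<\tau^2m(m-1),$$

contradicting (6.4). Hence $p>(\tau+1)m-2=m/\kappa-2$.

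In particular $p\ge5m-1$. It remains to exclude $p=5m-1$ for $m=2,4,6$.

*The case $(m,p)=(2,9)$.* Lemma 6.1(a) allows $a=b=1/\beta$ in Lemma 6.2. Then (6.1) reads $p(p-4)\ge3\beta$. This is false, because $p(p-4)=45$ and $\beta>15$.

*The cases $(m,p)=(4,19)$ and $(6,29)$.* Inequality (6.3) gives $r_i\le14/(3\beta+17)$ and $r_i\le22/(5\beta+27)$ respectively. By (2.2), both bounds are less than $0.22$. So Lemma 6.1(b) applies to every pair, and (6.1) holds with $a=0.089$ and $b=1/8$. But

$$\frac56\Big(\frac4{19}\Big)^2>0.0369>0.089-\frac1{19},\qquad\frac78\Big(\frac6{29}\Big)^2>0.0374>0.089-\frac3{58},$$

a contradiction in each case. ∎

## 7. Proofs of the threshold results, part II: examples, Corollary 4.3, and Proposition 4.4

We first check that irreducibility persists as $p$ grows. If $P$ satisfies (4.1), so does the $(p+1)\times(p+1)$ projection $P\oplus0$. Indeed, a new pair $\{i,p+1\}$ contributes

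$$f(r_i)+f(0)\ge f(1)+f(0)=0.$$

Thus one example in a given dimension yields examples of the same level in all higher dimensions.

**Example 7.1.** Let $m<p$ be even. Let $P$ be the projection onto the span of the vectors $(\cos(2\pi qj/p))_{j=1}^p$ and $(\sin(2\pi qj/p))_{j=1}^p$, for $1\le q\le m/2$. This is the standard real harmonic frame. The $m$ vectors are orthogonal, each of squared length $p/2$, so

$$P_{ij}=\frac2p\sum_{q=1}^{m/2}\cos\frac{2\pi q(i-j)}p,\qquad P_{ii}=\frac mp.$$

If $p\ge m/\kappa$, then (5.2), applied to the partition into singletons, gives ${\rm tr}\,f(P_J)\ge|J|\,f(m/p)\ge0$ for every $J$. So $I-2P$ is irreducible. This proves that $p_m$ exists and satisfies the upper bound in (4.2).

When $p=5m$, the diagonal value $1/5$ is slightly larger than $\kappa$. Off-diagonal entries that are not too small make up the difference.

**Lemma 7.2.** *Let $P$ be an orthogonal projection of even rank with $P_{ii}=1/5$ and $|P_{ij}|\ge1/20$ for all $i,j$. Then $I-2P$ is irreducible.*

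**Proof:** Every pair has $T_{ij}=2/5$ and $\Delta_{ij}\le3/80$. Hence

$${\rm tr}\,f(P_{\{i,j\}})\ge H\big(\tfrac25,\tfrac3{80}\big)=f\big(\tfrac14\big)+f\big(\tfrac3{20}\big)=g\big(\tfrac3{20}\big)-\frac{5\pi^2}{36}.$$

The right side is positive because

$$\cos\frac{\sqrt5\,\pi}6>\sin0.399>0.399-\frac{0.399^3}6>0.388>\sqrt{\tfrac3{20}}.$$

Theorem 4.1 now applies. ∎

**Example 7.3.** Write $\mathbf 1_n$ for the all-ones column vector in $\mathbf R^n$. Each of the following projections satisfies the hypotheses of Lemma 7.2.

(a) *$m=2$, $p=10$.* Example 7.1 gives

$$P_{ij}=\frac15\cos\frac{\pi(i-j)}5,\qquad1\le i,j\le10.$$

Here $|P_{ij}|\ge\frac15\cos\frac{2\pi}5=\frac{\sqrt5-1}{20}>\frac1{20}$.

(b) *$m=4$, $p=20$.* Take

$$P=\big(I-\tfrac15\mathbf 1_5\mathbf 1_5^T\big)\otimes\tfrac14\mathbf 1_4\mathbf 1_4^T.$$

The diagonal entries are $\frac15$, and the other entries are $\frac15$ or $-\frac1{20}$.

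(c) *$m=6$, $p=30$.* Let $C$ be the $15\times6$ edge–vertex incidence matrix of the complete graph on six vertices. Then $C^TC=4I+\mathbf 1_6\mathbf 1_6^T$. The rank-$6$ projection $P'=C(C^TC)^{-1}C^T$ therefore has entries $\frac14\big(|e\cap e'|-\frac25\big)$, indexed by edges $e,e'$. Take

$$P=P'\otimes\tfrac12\mathbf 1_2\mathbf 1_2^T.$$

The diagonal entries are $\frac15$, and the other entries are $\frac15$, $\frac3{40}$ or $-\frac1{20}$.

Together with Section 6, these examples give $p_2=10$, $p_4=20$ and $p_6=30$. This completes the proof of Theorem 4.2, and hence of Theorem 3.1. ∎

**Proof of Corollary 4.3:** Let $P$ be the projection onto $W$, and let $|J|=m$. The eigenvalues of $P_J$ are the squared cosines of the principal angles between $W$ and $\mathbf R^J$. Thus

$$d_{Gr}(W,\mathbf R^J)^2={\rm tr}\,g(P_J)={\rm tr}\,f(P_J)+\frac{m\pi^2}8.$$

By Theorems 4.1 and 4.2, the assertion for $m=2$ holds exactly when $p\le9$.

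It remains to treat $4\le m\le p\le9$. Here we choose a submatrix of maximal volume, a classical device (see [2]). By the Cauchy–Binet formula, $\sum_{|J|=m}\det P_J=1$. Since $\binom pm\le126$, some $J$ has $\det P_J\ge1/126$. Concavity of the logarithm in (5.1) gives $g(\lambda)\le-\log\lambda$. Therefore

$$d_{Gr}(W,\mathbf R^J)^2\le\log126<4.84<\frac{\pi^2}2\le\frac{m\pi^2}8.\qquad∎$$

**Proof of Proposition 4.4:** Let $P$ be the direct sum of the $1\times1$ matrix $(1)$ and $m-1$ copies of $\frac1{16}\mathbf 1_{16}\mathbf 1_{16}^T$. It is a projection of rank $m$ and size $16m-15$. We have

$${\rm tr}\,f(P_{\{1,2\}})=f(1)+f\big(\tfrac1{16}\big)<f(1)+f(0)=0,$$

so $I-2P$ is reducible.

Since $\cos\frac{5\pi}{12}>\frac14$, we have $f(\frac1{16})>\frac{25\pi^2}{144}-\frac{\pi^2}8=\frac{7\pi^2}{144}$. If $|J|\ge4$, then (5.2) for singletons gives

$${\rm tr}\,f(P_J)\ge f(1)+3f\big(\tfrac1{16}\big)>-\frac{18\pi^2}{144}+\frac{21\pi^2}{144}>0.$$

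By Lemma 5.1, no such $I_J$ reduces $I-2P$. ∎
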